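\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\defn}[1]{{\bfseries #1}}
\newcommand{\Disc}{\mathcal{D}}
\newcommand{\Tn}{\mathcal{T}_n}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sm}{\setminus}

\title{Spanning-Tree Discrepancy and Balanced Separators:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gishboliner, Krivelevich and Michaeli proved that the $r$-colour spanning-tree discrepancy of an $n$-vertex graph has the same order as its balanced $r$-separation number, provided that the graph is $3$-connected, or that it is $2$-connected and its separation number exceeds a large multiple of $\sqrt n$.
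We give a short and self-contained proof of both statements, based on counting monochromatic components.
The proof shows that the discrepancy is at least a $\frac{1}{7r}$ fraction of the separation number, and this dependence on $r$ is optimal up to an absolute constant.
\end{abstract}

\section{Introduction}\label{sec:intro}

Discrepancy problems in graphs ask how evenly the edges of a graph can be coloured, when evenness is tested on all members of a given family of subgraphs at once.
For complete host graphs the subject goes back to Erd\H{o}s and Spencer~\cite{ES72}, who considered cliques, and to Erd\H{o}s, F\"uredi, Loebl and S\'os~\cite{EFLS95}, who considered copies of a fixed tree; see~\cite{CGK26,HLMP24} for recent extensions.
General host graphs were taken up by Balogh, Csaba, Jing and Pluh\'ar~\cite{BCJP20}.
This note concerns the family of all spanning trees, whose discrepancy was determined in great generality by Gishboliner, Krivelevich and Michaeli~\cite{GKM22}.

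Let us recall the two parameters in their result.
Let $r\ge2$, and let $G$ be a connected graph on $n$ vertices.
The \defn{$r$-colour spanning-tree discrepancy} of $G$ is
\[
  \Disc_r(G,\Tn):=\min_{f:E(G)\to[r]}\ \max_{T,\,i}\ \Big(r\cdot|E(T)\cap f^{-1}(i)|-(n-1)\Big),
\]
where $T$ ranges over the spanning trees of $G$ and $i$ over $[r]$.
A \defn{balanced $r$-separation} of $G$ consists of $r$ disjoint vertex sets of the same size (possibly zero), no two of which are joined by an edge.
The \defn{balanced $r$-separation number} $s_r(G)$ is the least number of vertices left outside such a separation.

Giving each part of a separation its own colour shows that $\Disc_r(G,\Tn)\le(r-1)(s_r(G)-1)$; see~\cite{BCJP20,GKM22}.
The main theorem of~\cite{GKM22} is the following converse.

\begin{theorem}[\cite{GKM22}]\label{thm:GKM}
For each $r\ge2$ there is a constant $C=C(r)>0$ such that the inequality
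$\Disc_r(G,\Tn)\ge\lfloor s_r(G)/C\rfloor$
holds for all $3$-connected $n$-vertex graphs $G$, and for all $2$-connected $n$-vertex graphs $G$ with $s_r(G)\ge C\sqrt n$.
\end{theorem}

Examples in~\cite{GKM22} show that connectivity alone does not suffice, and that the order $\sqrt n$ cannot be lowered.
The theorem was applied there to random regular graphs, expanders, hypercubes and grids, and later by Chen, Liu and Yang~\cite{CLY25} to randomly perturbed graphs.
We prove it in the following explicit form.

\begin{theorem}\label{thm:main}
Let $r\ge2$, let $G$ be a connected $n$-vertex graph, and let $d=\Disc_r(G,\Tn)$.
\begin{enumerate}
  \item If $G$ is $3$-connected, then $s_r(G)\le 6rd$.
  \item If $G$ is $2$-connected, then $s_r(G)\le 3rd+4r\sqrt n$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:GKM} follows with $C=7r$.
This is immediate for $3$-connected graphs.
If $G$ is $2$-connected and $s_r(G)\ge7r\sqrt n$, then Item~2 gives $3rd\ge s_r(G)-4r\sqrt n\ge\frac37s_r(G)$, as needed.
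The next proposition, with $k\to\infty$, shows that no constant $C<r-1$ would do.

\begin{proposition}\label{prop:tight}
For all $r\ge2$ and $k\ge1$ there is a $3$-connected graph $G$ on $n=(r-1)k+3$ vertices with $s_r(G)=n$ and $\Disc_r(G,\Tn)\le k+2r-2$.
\end{proposition}

The only earlier proof of Theorem~\ref{thm:GKM} that we know of is the original one.
It encodes the colouring in an auxiliary $r$-partite hypergraph, prunes the leaves of that hypergraph, and deletes further hyperedges to reach a union of loose paths and cycles.
These are then cut into segments and distributed, together with the pruned leaves, among the $r$ parts.
For $2$-connected graphs the resulting bound is $s_r(G)=O(rd+r^{3/2}\sqrt n+r^2)$.

Our argument needs neither the hypergraph nor any description of its structure.
The point is that a good colouring yields a good separation as soon as it has \emph{few} nontrivial monochromatic components.
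In a $3$-connected graph, a single discharging step shows that there are at most $5d$ of them.
In a $2$-connected graph there may be many, but after merging small components that meet, only $O(d+\sqrt n)$ sets remain.

Several ingredients are inherited from~\cite{GKM22}, although none of its results is used in the proof.
The starting inequality~\eqref{eq:weight} is taken from that paper, as are the ideas of distinguishing sizes at a threshold of order $\sqrt n$ and of distributing the small objects greedily.
Observation~\ref{obs:shared} corresponds to their use of connectivity, and Lemma~\ref{lem:sep} is a variant of their remark relating $s_r(G)$ to coverings of $E(G)$ by $r$ vertex sets.
What is new is the reduction to counting components, together with the two counts and the merging step.

\paragraph{Organisation}
Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}, followed in Section~\ref{sec:tight} by the construction for Proposition~\ref{prop:tight}.

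\paragraph{Notation and terminology}
Throughout, $G=(V,E)$ is a finite simple graph and $n=|V|$.
It is $k$-connected if $n>k$ and it stays connected after the removal of any set of fewer than $k$ vertices; in that case all its degrees are at least $k$.
A family of sets may contain repeated members, which are treated as distinct and counted with multiplicity.

\section{Proof of Theorem~\ref{thm:main} and Proposition~\ref{prop:tight}}\label{sec:proof}

A \defn{cover} of $G$ is a family $\cX$ of vertex sets of size at least $2$, called \defn{pieces}, such that every vertex and every edge of $G$ lies in some piece.
A vertex is \defn{shared} if it lies in more than one piece.
The \defn{weight} of a piece $X$ is $w(X):=|X|-1$, and the weight of a family of pieces is the sum of the weights of its members.

\begin{observation}\label{obs:shared}
In a cover of a $k$-connected graph, every piece $X\ne V$ contains at least $\min\{k,|X|\}$ shared vertices.
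\end{observation}
\begin{proof}
An unshared vertex of $X$ has all its neighbours in $X$.
So either all vertices of $X$ are shared, or the shared ones separate the rest of $X$ from $V\sm X$.
\end{proof}

The following lemma turns a cover with few pieces into a separation.

\begin{lemma}\label{lem:sep}
Let $\cX_1,\dots,\cX_r$ be disjoint subfamilies of a cover $\cX$ of $G$, and suppose that $w(\cX\sm\cX_i)\le\frac{r-1}{r}n+a$ for every $i\in[r]$.
Then $s_r(G)\le r(a+|\cX|)$.
\end{lemma}
\begin{proof}
Let $V_i$ be the set of vertices lying in no piece of $\cX\sm\cX_i$. Then
\[
  |V_i|\ge n-\sum_{X\in\cX\sm\cX_i}\big(w(X)+1\big)\ge\frac nr-a-|\cX|.
\]
A piece which meets $V_i$ belongs to $\cX_i$, so no piece meets two of the sets $V_1,\dots,V_r$.
As $\cX$ is a cover, these sets are disjoint and no edge joins two of them.
Shrinking all of them to the size of the smallest one leaves at most $r(a+|\cX|)$ vertices outside.
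\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $s_r(G)\le n$, we may assume in both items that $d<n-1$.
Fix an $r$-colouring of $E$ in which no spanning tree has more than $(n-1+d)/r$ edges of one colour.
Let $\cX_i$ consist of the vertex sets of the components formed by the edges of colour~$i$, ignoring isolated vertices.
The disjoint union $\cX$ of $\cX_1,\dots,\cX_r$ is a cover of $G$.

There is a forest of colour~$i$ with $w(\cX_i)$ edges, and it extends to a spanning tree of $G$.
Hence $w(\cX_i)\le(n-1+d)/r<n-1$.
In particular, no piece equals $V$, and
\begin{equation}\label{eq:weight}
  w(\cX_i)\le\frac{n+d}{r}\quad\text{for all }i\in[r],
  \qquad\text{so that}\qquad w(\cX)\le n+d.
\end{equation}

\medskip\noindent\textbf{Item 1.}
Give each piece a charge of $6$, and let it divide this charge equally among its shared vertices.
By Observation~\ref{obs:shared}, a piece of size $2$ sends $3$ to each of its vertices, while a larger piece sends at most $2$ to each.
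We claim that a vertex $v$ lying in $c(v)$ pieces receives at most $5(c(v)-1)$.
\begin{itemize}
  \item If $c(v)=1$, then $v$ receives nothing.
  \item If $c(v)=2$, then its two pieces cannot both have size $2$, since $v$ has at least three neighbours. So $v$ receives at most $3+2=5$.
  \item If $c(v)\ge3$, then $v$ receives at most $3c(v)\le5(c(v)-1)$.
\end{itemize}
Since $\sum_v c(v)=\sum_{X\in\cX}|X|=w(\cX)+|\cX|$, summing over the vertices gives
\[
  6|\cX|\le5\big(w(\cX)+|\cX|-n\big)\le5d+5|\cX|,
\]
that is, $|\cX|\le5d$.
By~\eqref{eq:weight}, Lemma~\ref{lem:sep} applies with $a=d$, and it yields $s_r(G)\le6rd$.

\medskip\noindent\textbf{Item 2.}
We may assume that $n>64$, as otherwise $n\le4r\sqrt n$.
Call a piece \defn{light} if its weight is less than $\sqrt n$, and \defn{heavy} otherwise.
Starting from $\cX$, replace two intersecting light pieces by their union for as long as this is possible, and let $\cY$ be the resulting cover.
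Intersecting pieces satisfy $w(X\cup X')\le w(X)+w(X')$, so $w(\cY)\le n+d$.
Call a piece of $\cY$ \defn{new} if it was created by a merge.
A new piece has weight less than $2\sqrt n<n-1$, so again no piece equals $V$.

Suppose that $\cY$ has $h$ heavy pieces and $\ell$ light ones.
The light pieces are pairwise disjoint, so by Observation~\ref{obs:shared} each of them has at least two vertices which lie in heavy pieces.
Therefore
\[
  n\le\sum_{Y\text{ heavy}}|Y|+\sum_{Y\text{ light}}(|Y|-2)=w(\cY)+h-\ell\le n+d+h-\ell,
\]
which means that $\ell\le h+d$.
As $h\le(n+d)/\sqrt n\le\sqrt n+d/2$, we obtain
\begin{equation}\label{eq:few}
  |\cY|\le2h+d\le2d+2\sqrt n.
\end{equation}

It remains to choose the subfamilies.
Initially, let $\cY_i$ consist of those pieces of $\cX_i$ which took part in no merge; by~\eqref{eq:weight}, its weight is at most $(n+d)/r$.
Now add the new pieces one at a time, each to one of $\cY_1,\dots,\cY_r$, keeping all $r$ weights at most $(n+d)/r$.
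If all the new pieces get placed, then $w(\cY\sm\cY_i)\le\frac{r-1}{r}(n+d)$ for every $i$.
Otherwise, stop at the first piece which fits nowhere.
At that moment $w(\cY_i)>(n+d)/r-2\sqrt n$ for every $i$, and hence $w(\cY\sm\cY_i)\le\frac{r-1}{r}(n+d)+2\sqrt n$.
In either case Lemma~\ref{lem:sep} applies to $\cY$ with $a=d+2\sqrt n$.
Together with~\eqref{eq:few}, it gives $s_r(G)\le3rd+4r\sqrt n$.
\end{proof}

\subsection{Tightness: Proof of Proposition~\ref{prop:tight}}\label{sec:tight}

We glue cliques along a common set, as in an example of~\cite{GKM22}, but use only $r-1$ of them.
Let $V$ be the disjoint union of sets $A_1,\dots,A_{r-1}$ of size $k$ and a set $B$ of size $3$, and let $G$ be the union of the complete graphs on $A_1\cup B,\dots,A_{r-1}\cup B$.
Each vertex of $B$ is adjacent to all other vertices, so $G$ is $3$-connected.
Since $G$ has no independent set of size $r$, the parts of any balanced $r$-separation are empty, and $s_r(G)=n$.

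Give each edge a colour $i$ for which it lies inside $A_i\cup B$.
Every colour then occupies at most $k+3$ vertices, and so appears at most $k+2$ times in any spanning tree.
It follows that $\Disc_r(G,\Tn)\le r(k+2)-(n-1)=k+2r-2$.\qed

\end{document}
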